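\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{A Sharp Bound on the Scalar to Vector Meson Mass Ratio\\ in AdS/QCD Soft Wall Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how light the lowest scalar meson can be, relative to the $\rho$, in bottom-up AdS/QCD. We allow any nondecreasing dilaton, any warp factor obeying the null energy condition, any UV cutoff, and any running scalar mass with $m_5^2(z)R^2\ge\Delta(\Delta-4)$, $\Delta\ge2$. We prove that $M_S/M_V\ge\min\{1,x_{\Delta-2}/j_{0,1}\}$, where $j_{0,1}$ is the first zero of $J_0$ and $x_\nu$ is the first positive zero of $(x^2J_\nu)'$. The constant is optimal for every $\Delta$, and it equals one for $\Delta\ge\Delta_*\simeq2.704$. Thus a $q\bar q$ scalar is never lighter than the $\rho$ in these models. The Breitenlohner--Freedman bound alone gives $M_S\ge0.665\,M_\rho\simeq516$ MeV, which is above the dispersive pole mass of the $f_0(500)$, whatever operator the scalar field is dual to.
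\end{abstract}

\section{Introduction and Formalism}

Bottom-up models built on the AdS/CFT correspondence \cite{Maldacena} turn meson spectroscopy into a set of one-dimensional eigenvalue problems. Confinement is put in through a hard wall \cite{HW} or through a dilaton \cite{KKSS}. The $f_0(500)$ has long been a difficulty for these models \cite{Pelaez}. Cort\'es, Mart\'{\i}n Contreras and Rold\'an \cite{CMR} fitted the $\rho$ and $f_0$ towers with a quadratic dilaton and a UV cutoff. They found no trajectory through the $f_0(500)$, and concluded that their model cannot describe it as a $q\bar q$ state. A fit leaves open whether another dilaton, metric or operator would succeed. We answer this question with an optimal inequality.

The closest earlier results concern AdS space with $\Phi=\kappa^2z^2$ and no cutoff. There the $q\bar q$ ground states obey $M_S^2=\frac32M_V^2$ \cite{Colangelo}. Forkel \cite{Forkel} showed that no running anomalous dimension can push a scalar in that background below $2\kappa=M_V$, because the bulk mass stays above the Breitenlohner--Freedman (BF) bound \cite{BF}. He left the quantitative effect in other backgrounds open. The tendency of the lightest scalar to become lighter near the BF bound is discussed in \cite{PPS,EP}, and recent fits treat particular dilaton and mass profiles \cite{recent}. We know of no earlier bound on $M_S/M_V$ that is uniform in the background.

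We work with the quadratic action
\begin{equation}
I=-\int d^5x\,\sqrt{-g}\,e^{-\Phi(z)}\left[\frac{1}{2g_S^2}\left(\partial_nS\,\partial^nS+m_5^2(z)S^2\right)+\frac{1}{4g_V^2}F_{mn}F^{mn}\right]
\end{equation}
on the geometry
\begin{equation}
ds^2=\frac{R^2}{f(z)^2}\left[dz^2+\eta_{\mu\nu}dx^\mu dx^\nu\right],\qquad 0\le z_0<z<z_1\le\infty .
\end{equation}
The functions $f>0$ and $\Phi$ are locally Lipschitz, and $U=m_5^2R^2$ is locally integrable. We assume that, almost everywhere,
\begin{equation}\label{hyp}
f'\ge1,\qquad \Phi'\ge0,\qquad U\ge\Delta(\Delta-4)\quad\text{for some }\Delta\ge2 .
\end{equation}
The first condition follows from the null energy condition $f''\ge0$ when $f'\to1$ at the AdS boundary \cite{FGPW}. In the third, $\Delta$ only labels a lower bound on the running mass, and $\Delta=2$ is the BF bound. The action and geometry of \cite{CMR} have $f=z$, $\Phi=\kappa^2z^2$, $U=-3$ and $z_1=\infty$.

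With the weights $w_V=e^{-\Phi}/f$ and $w_S=e^{-\Phi}/f^3$, the lowest masses are
\begin{equation}\label{masses}
M_V^2=\inf_u\frac{\int w_V\,u'^2\,dz}{\int w_V\,u^2\,dz},\qquad
M_S^2=\inf_s\frac{\int w_S\left(s'^2+Us^2/f^2\right)dz}{\int w_S\,s^2\,dz}.
\end{equation}
Trial functions are locally absolutely continuous, vanish near $z_0$, and are square integrable together with their derivatives for the relevant weight. Nothing is imposed at $z_1$. This gives the standard Dirichlet condition in the UV. In the IR it gives the Neumann condition at a hard wall, and normalizability if $z_1=\infty$. We consider confining backgrounds, by which we mean that $w_V$ is integrable near $z_1$ and $M_V>0$.

Let $j_{\nu,n}$ be the positive zeros of $J_\nu$, and write $j=j_{0,1}\simeq2.4048$. Let $x_\nu$ be the first positive root of $2J_\nu(x)+xJ_\nu'(x)=0$.

\medskip\noindent\textbf{Theorem.} \emph{Every confining background satisfying (\ref{hyp}) obeys}
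\begin{equation}\label{main}
M_S^2\ \ge\ c(\Delta)^2M_V^2,\qquad c(\Delta)=\min\left\{1,\frac{x_{\Delta-2}}{j}\right\}.
\end{equation}
\emph{For no $\Delta\ge2$ can $c(\Delta)$ be replaced by a larger constant.}

\section{Light Meson Spectra in a General Background}

We first locate the vector solution relative to that of the hard wall. We then convert it into a comparison function for the scalar field.

All our lower bounds use the classical method of Picone, familiar from Hardy inequalities \cite{GM}. Let $w$ be one of the weights, let $a\ge z_0$, and suppose that a locally Lipschitz function $Y$ on $(a,z_1)$ satisfies
\begin{equation}\label{ric}
Y'+Y^2+\frac{w'}{w}Y+\mu-P\le0
\end{equation}
for a potential $P$ and a constant $\mu$. Then $w[u'^2+(P-\mu)u^2]\ge w(u'-Yu)^2+(wYu^2)'$. Integrating, we obtain
\begin{equation}\label{picone}
\int w\,(u'^2+Pu^2)\,dz\ \ge\ \mu\int w\,u^2\,dz
\end{equation}
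for every trial function that vanishes near $a$, provided that $Y\ge0$. If $u$ also vanishes near $z_1$, the sign of $Y$ is irrelevant.

We also use three standard facts about Bessel functions with $\nu\ge0$ \cite{Watson}. The zeros $j_{\nu,n}$ increase with $\nu$, and
\begin{equation}\label{ML}
\frac{xJ_\nu'(x)}{J_\nu(x)}=\nu-2\sum_{n\ge1}\frac{x^2}{j_{\nu,n}^2-x^2},\qquad \sum_{n\ge1}\frac1{j_{\nu,n}^2}=\frac1{4(\nu+1)} .
\end{equation}
It follows that $x_\nu<j_{\nu,1}$, and that $x_\nu$ is continuous and strictly increasing in $\nu$. In particular $x_0<j$. We also have $x_1>j$, since $2J_1+xJ_1'=J_1+xJ_0$ is positive on $(0,j]$. Hence there is a unique $\nu_*\in(0,1)$ with $x_{\nu_*}=j$. We set $\Delta_*=2+\nu_*$.

\subsection{Vector mesons}

Put $\lambda=M_V^2$ and fix any $a\in(z_0,z_1)$. Let $v$ solve
\begin{equation}
(w_Vv')'+\lambda w_Vv=0,\qquad v(a)=0,\quad v'(a)=1 .
\end{equation}
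We claim that $v'>0$ on $[a,z_1)$. Suppose that $b$ is the first zero of $v'$. Take the trial function equal to $0$ below $a$, to $v$ on $[a,b]$, and to $v(b)$ above $b$. Its numerator in (\ref{masses}) is $\lambda\int_a^bw_Vv^2dz$, while its denominator is strictly larger than $\int_a^bw_Vv^2dz$. This contradicts the definition of $\lambda$.

Therefore $\xi=fv'/v$ is positive on $(a,z_1)$, and it tends to $+\infty$ at $a$. Define
\[
K=\lambda f^2,\qquad \epsilon=f'-1\ge0,\qquad \delta=f\Phi'\ge0 .
\]
The equation of motion becomes
\begin{equation}\label{flow}
f\xi'=-\xi^2+2\xi-K+(2\epsilon+\delta)\xi,\qquad fK'=2(1+\epsilon)K .
\end{equation}

In pure AdS with no dilaton, the regular solution is $v=zJ_1(\sqrt\lambda z)$. It traces the curve
\begin{equation}\label{xi0}
\xi_0(K)=\frac{\sqrt K J_0(\sqrt K)}{J_1(\sqrt K)}=2-2\sum_{n\ge1}\frac{K}{j_{1,n}^2-K},\qquad 2K\frac{d\xi_0}{dK}=-\xi_0^2+2\xi_0-K .
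\end{equation}
On $[0,j^2]$ this function is concave and decreases from $2$ to $0$, with nonzero slope. Its inverse $k(\xi)$ is therefore smooth, decreasing and concave on $[0,2]$. We set $k=0$ for $\xi>2$.

Every background stays on one side of this curve:
\begin{equation}\label{side}
K(z)\ge k(\xi(z))\qquad\text{for }a<z<z_1 .
\end{equation}
This is obvious where $K\ge j^2$. Since $K$ increases, the remaining points form an interval starting at $a$. On that interval the difference $\Theta=\xi-\xi_0(K)$ obeys
\[
f\Theta'=(2-\xi-\xi_0)\Theta+(2\epsilon+\delta)\xi-2\epsilon K\frac{d\xi_0}{dK}\ \ge\ (2-\xi-\xi_0)\Theta .
\]
As $\Theta$ is positive near $a$, it remains positive. This proves (\ref{side}).

\subsection{Scalar mesons}

Write $\nu=\Delta-2$, and assume for now that $0<\nu\le\nu_*$. Then $\nu<1$ and $c=x_\nu/j\le1$. Put $\beta=4-\nu^2$, so that $U\ge-\beta$.

In pure AdS with no dilaton and $U=-\beta$, the regular scalar solution of squared mass $c^2\lambda$ is $s=z^2J_\nu(c\sqrt\lambda z)$. Its logarithmic derivative $zs'/s$ is
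\begin{equation}\label{eta0}
\eta_0(K)=2+\nu-2\sum_{n\ge1}\frac{c^2K}{j_{\nu,n}^2-c^2K},\qquad 2K\frac{d\eta_0}{dK}=-\eta_0^2+4\eta_0-\beta-c^2K .
\end{equation}
By the choice of $c$, it decreases from $2+\nu$ to $0$ on $[0,j^2]$. We now eliminate $K$ between the two curves and continue the result linearly:
\begin{equation}
G(\xi)=\begin{cases}\eta_0(k(\xi)),&0\le\xi\le2,\\ \xi+\nu,&\xi\ge2 .\end{cases}
\end{equation}
The function $G$ is nonnegative, continuous, and smooth on each side of $\xi=2$. For $0\le\xi<2$, equations (\ref{xi0}) and (\ref{eta0}) give
\begin{equation}\label{Gode}
D\,G'=G^2-4G+\beta+c^2k,\qquad D(\xi)=\xi^2-2\xi+k(\xi)>0 ,
\end{equation}
where $D$ is positive because it equals $-2K\,d\xi_0/dK$ at $K=k(\xi)$.

\medskip\noindent\textbf{Lemma.} \emph{For all $\xi>0$, with either one-sided derivative at $\xi=2$,}
\begin{align}
\xi G'&\le G,\label{L1}\\
(\xi^2-2\xi+K)\,G'&\ge G^2-4G+\beta+c^2K\qquad\text{\emph{whenever} }K\ge k(\xi).\label{L2}
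\end{align}

\noindent\emph{Proof.} For $\xi\ge2$, (\ref{L1}) is clear. The difference of the two sides of (\ref{L2}) is then $2(1-\nu)(\xi-2)+(1-c^2)K\ge0$. For $\xi\le2$, that difference is $(G'-c^2)(K-k)$ by (\ref{Gode}). It remains to prove $G'\ge c^2$ and (\ref{L1}) on this interval. We do so in three steps.

\medskip\noindent\emph{Step 1: $G<\xi+1$.} The function $E(K)=1+\xi_0(K)-\eta_0(K)$ has $E(0)=1-\nu>0$ and $E(j^2)=1$. From (\ref{xi0}) and (\ref{eta0}),
\[
2K\frac{dE}{dK}=(2+E-2\xi_0)E+B(K),\qquad B(K)=1-\nu^2-(1-c^2)K .
\]
Suppose that $E$ has a first zero $K_1\in(0,j^2)$. Its derivative there is nonpositive, so $B(K_1)\le0$. Since $B$ is nonincreasing, $B\le0$ on $[K_1,j^2]$. Gronwall's inequality then gives $E\le0$ on that interval, contradicting $E(j^2)=1$.

\medskip\noindent\emph{Step 2: $G'\ge c^2$.} By (\ref{Gode}),
\[
N(\xi):=(G'-c^2)D=(G-2)^2-\nu^2+c^2\xi(2-\xi).
\]
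The sum rule in (\ref{ML}) gives the slopes $-1/4$ for $\xi_0$ and $-c^2/[2(1+\nu)]$ for $\eta_0$ at $K=0$. Hence $G'(2^-)=2c^2/(1+\nu)>c^2$, and $N>0$ just below $\xi=2$. Suppose that $N$ has a zero in $[0,2)$, and take the largest one. There $G'=c^2$, so $N'=2c^2(G-\xi-1)<0$ by Step 1. This is impossible, since $N$ is positive to the right of that point.

\medskip\noindent\emph{Step 3: $r=G/\xi$ is nonincreasing.} The function $r$ is continuous on $[0,2]$, with $r(0)=G'(0)=c^2+\beta/j^2$ and $r(2)=1+\nu/2$. Equation (\ref{Gode}) reads
\begin{equation}\label{rode}
\xi D\,r'=-\Psi_{r(\xi)}(\xi),\qquad \Psi_p(\xi)=(p-c^2)k(\xi)+2p\xi-p(p-1)\xi^2-\beta .
\end{equation}
For each fixed $p\ge1$ the function $\Psi_p$ is concave on $[0,2]$, because $k$ is concave and $c\le1$. Its end values are
\begin{equation}\label{ends}
\Psi_p(0)=j^2\,[\,p-r(0)\,],\qquad \Psi_p(2)=\nu^2-4(p-1)^2 .
\end{equation}
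Suppose that $r(\xi_1)=p\ge1$ and $r'(\xi_1)>0$ at some $\xi_1\in(0,2)$. Then $\Psi_p(\xi_1)<0$. By concavity, $\Psi_p$ is negative on all of $[0,\xi_1]$ or on all of $[\xi_1,2]$. Inside that interval, (\ref{rode}) shows that $r'>0$ wherever $r=p$.
\begin{itemize}
\item In the first case $r<p$ on $(0,\xi_1)$, so $r(0)\le p$. Then (\ref{ends}) gives $\Psi_p(0)\ge0$, a contradiction.
\item In the second case $r>p$ on $(\xi_1,2)$, so $1\le p\le1+\nu/2$. Then (\ref{ends}) gives $\Psi_p(2)\ge0$, again a contradiction.
\end{itemize}
Thus $r'\le0$ wherever $r\ge1$. On the maximal interval ending at $2$ on which $r>1$, we therefore have $r\ge r(2)>1$. By continuity this interval is all of $[0,2]$. So $r'\le0$ everywhere, which is (\ref{L1}). \hfill$\square$

\medskip
We can now prove (\ref{main}). In the given background, set $\eta(z)=G(\xi(z))$ and $Y=\eta/f\ge0$. Equations (\ref{flow}) and (\ref{side}) and the Lemma give, almost everywhere,
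\[
f\eta'=-(\xi^2-2\xi+K)G'+(2\epsilon+\delta)\,\xi G'\ \le\ -\eta^2+4\eta-\beta-c^2K+(2\epsilon+\delta)\eta .
\]
Therefore
\begin{align}
f^2\left[Y'+Y^2+\frac{w_S'}{w_S}Y+c^2\lambda-\frac U{f^2}\right]
&=f\eta'+\eta^2-(4+4\epsilon+\delta)\eta+c^2K-U\notag\\
&\le-(U+\beta)-2\epsilon\eta\ \le\ 0 .
\end{align}
This is (\ref{ric}) with $\mu=c^2\lambda$ and $P=U/f^2$. Any scalar trial function vanishes near $z_0$, so we can choose $a$ below its support and apply (\ref{picone}). This proves (\ref{main}) for $0<\nu\le\nu_*$.

For $\nu>\nu_*$ we have $U\ge\nu_*^2-4$, so the case $\nu=\nu_*$ applies and gives $c=1$. For $\nu=0$, apply the result to $U+\nu'^2$ with a fixed trial function, and let $\nu'\to0$. The added term $\nu'^2\int w_Ss^2f^{-2}dz$ tends to zero, because $1/f$ is bounded on the support of $s$.

The result extends at once to several scalar fields with the same kinetic term, coupled by a symmetric mass matrix $U_{ab}(z)\ge\Delta(\Delta-4)\delta_{ab}$. One applies (\ref{picone}) to each component.

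\subsection{Two refinements in AdS}

Let $f=z$. Two further statements hold in this geometry.

\medskip\noindent\textbf{(A)} \emph{Suppose that $z_1=\infty$, $\Phi\in C^2$, $\Phi'\ge0$ and $\Phi''\le\Phi'/z$. Then $M_S\ge M_V$ for every $z_0$ and every $U\ge-4$.}

\medskip
It suffices to treat $U=-4$. The function $y=v'/v>0$ obeys $y'=-y^2+(1/z+\Phi')y-\lambda$. Put $Y=2/z+\Phi'-\lambda/y$. On substitution, all terms containing $1/y$ cancel, and
\[
Y'+Y^2-\left(\frac3z+\Phi'\right)Y+\lambda+\frac4{z^2}=\Phi''-\frac{\Phi'}z\le0 .
\]
So (\ref{picone}) holds for trial functions of compact support. A general trial function $s$ is the limit, in both integrals of (\ref{masses}), of $\chi(z-n)s$ as $n\to\infty$. Here $\chi$ is a smooth step from $1$ to $0$. This proves (A). Forkel's bound \cite{Forkel} is the case $\Phi=\kappa^2z^2$, $z_0=0$.

\medskip\noindent\textbf{(B)} \emph{If $\Phi'\ge0$ and $U=-3$, then all radial levels, defined by the min--max principle, obey}
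\begin{equation}\label{window}
M_{V,n}^2\ \le\ M_{S,n}^2\ \le\ \tfrac32M_{V,n}^2 .
\end{equation}

The substitution $s=zu$ matches the trial functions and the denominators of the two problems in (\ref{masses}). For any $U$, the scalar numerator becomes
\begin{equation}\label{ident}
\int w_V\left[u'^2+\frac{2uu'}z-\frac{2u^2}{z^2}+\frac{U+3}{z^2}u^2\right]dz .
\end{equation}
The first three terms in the bracket equal $\frac32u'^2-\frac12(u'-2u/z)^2$, which gives the upper bound. The second and third terms contribute
\[
\int e^{-\Phi}\left(\frac{u^2}{z^2}\right)'dz=\left.\frac{e^{-\Phi}u^2}{z^2}\right|_{z\to z_1}+\int w_V\frac{\Phi'}z\,u^2\,dz\ \ge\ 0 ,
\]
which gives the lower bound.

For $\Phi=\kappa^2z^2$ and $z_1=\infty$, the function $e^{-\Phi}u^2/z^2$ is integrable, so the boundary term vanishes. For $U=-3$ we then find
\begin{equation}\label{shift}
M_{S,n}^2=M_{V,n}^2+2\kappa^2\qquad\text{for every }z_0 .
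\end{equation}
At $z_0=0$ the ground states have squared masses $4\kappa^2$ and $6\kappa^2$, so they saturate the upper bound in (\ref{window}).

The correlators in \cite{CMR} are built from the solutions regular at $z=0$, rather than from those normalizable on $z>z_0$. Their vector and scalar poles are the zeros in $q^2$ of ${}_1F_1(h-q^2/4\kappa^2,2,\kappa^2z_0^2)$, with $h=1$ and $h=3/2$ respectively. These poles obey (\ref{shift}) as well, so the $f_0(500)$ is excluded with either prescription. The masses tabulated in \cite{CMR} do not obey (\ref{shift}): the ground states differ by $0.194$ GeV$^2$, whereas $2\kappa^2=0.405$ GeV$^2$. We therefore make no use of those tables.

\subsection{Optimality}

Take $f=z$ and $U=\nu^2-4$.

For $\Delta\le\Delta_*$, consider the hard wall $0<z<1$ with $\Phi=0$. The choice $Y=\xi_0(j^2z^2)/z$ in (\ref{picone}) gives $M_V\ge j$. The scalar solution $s_0=z^2J_\nu(x_\nu z)$ has $s_0'(1)=0$. Let $\chi$ rise linearly in $\log z$ from $0$ at $z=t^2$ to $1$ at $z=t$. For $s=\chi s_0$, an integration by parts gives
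\[
\int w_S\left[s'^2+\left(\frac U{z^2}-x_\nu^2\right)s^2\right]dz=\int z\,J_\nu(x_\nu z)^2\chi'^2\,dz=O\!\left(\frac1{|\log t|}\right).
\]
Letting $t\to0$, we get $M_S\le x_\nu$. The hard wall therefore attains equality in (\ref{main}).

The constant does not improve if we insist on a soft wall that is quadratic in the IR. On $(0,\infty)$, take $\Phi=0$ for $z\le1$ and $\Phi=A(z-1)+(z-1)^2$ for $z\ge1$, and let $A\to\infty$. Continuing the trial functions above as constants gives $\limsup M_S\le x_\nu$. For any $\mu\in(0,j^2)$, set $Y=\xi_0(\mu z^2)/z$ for $z\le1$ and $Y=\xi_0(\mu)$ for $z\ge1$. This satisfies (\ref{ric}) for the vector field once $A$ is large. Hence $\liminf M_V\ge j$, and the ratio tends to $x_\nu/j$.

For $\Delta\ge\Delta_*$, take $\Phi=\kappa^2z^2$ on $(z_0,\infty)$. The constant $Y=\kappa^2z_0$ in (\ref{picone}) gives $M_V^2\ge\kappa^4z_0^2$. Equation (\ref{ident}) gives $M_S^2\le M_V^2+2\kappa^2+|\nu^2-1|/z_0^2$. So $M_S/M_V\to1$ as $\kappa z_0\to\infty$. This completes the proof of the Theorem.

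Neither condition on the background in (\ref{hyp}) can be dropped. Let $U$ be a negative constant, and take a trial function that equals $1$ for $z\ge1/2$. Its scalar numerator tends to $-\infty$ if, in AdS on $(0,2)$, we make $e^{-\Phi}$ large on $[1,2]$ and keep it fixed below $1/2$. The same happens for $\Phi=0$ and $f=\min\{z,1\}$ when $z_1$ is large. In both cases the scalar becomes tachyonic.

\subsection{Comparison with data}

Table \ref{tab} lists the bound for $M_V=M_\rho=775$ MeV \cite{PDG}. The roots can be checked by hand from
\[
2+\nu=\cfrac{x_\nu^2}{2(\nu+1)-\cfrac{x_\nu^2}{2(\nu+2)-\cdots}}\ .
\]

\begin{table}[h]
\centering
\begin{tabular}{cccc}\hline\hline
$\Delta$ & $x_{\Delta-2}$ & $c(\Delta)$ & Smallest $M_S$ (MeV)\\ \hline
$2$ (BF bound) & 1.599 & 0.665 & 516\\
$2.1$ & 1.716 & 0.714 & 553\\
$2.25$ & 1.890 & 0.786 & 609\\
$2.5$ & 2.175 & 0.904 & 701\\
$\ge\Delta_*\simeq2.704$ & $\ge j$ & 1 & 775\\ \hline\hline
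\end{tabular}
\caption{Infimum of the lightest scalar mass over all backgrounds obeying (\ref{hyp}).}
\label{tab}
\end{table}

Dispersive analyses place the $f_0(500)$ pole at $449^{+22}_{-16}-i(275\pm12)$ MeV \cite{Pelaez}. Its real part lies below every entry of Table \ref{tab}. The wider PDG range of $400$--$550$ MeV \cite{PDG} is excluded entirely once $\Delta\ge2.1$.

The last row covers the canonical $q\bar q$, glueball and tetraquark operators, whose dimensions are $3$, $4$ and $6$. It also covers their mixtures, as long as the mass matrix keeps the required lower bound. It applies to fluctuations around a chiral condensate whenever the bulk self-interaction adds a nonnegative amount to $U=-3$.

For a $q\bar q$ scalar with $U=-3$ in AdS, (\ref{window}) leaves only the window $775\text{ MeV}\lesssim M_S\lesssim949$ MeV. The $f_0(980)$ lies about $4\%$ above it, and no dilaton comes closer than the quadratic one without a cutoff.

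\section{Conclusions}

The absence of the $f_0(500)$ noted in \cite{CMR} is not an accident of one fit. Under the conditions (\ref{hyp}), the infimum of $M_S/M_V$ is exactly $\min\{1,x_{\Delta-2}/j_{0,1}\}$. It is attained by the hard wall for $\Delta\le\Delta_*$, and approached by the soft wall with a large UV cutoff for $\Delta\ge\Delta_*$. Forkel's bound $M_S\ge M_V$ extends to every cutoff and to every nondecreasing dilaton that is concave in $z^2$. For general backgrounds it must be replaced by the optimal constant $0.665$.

A holographic scalar near $450$ MeV therefore needs an ingredient outside our hypotheses. It may be a dilaton that decreases somewhere (compare \cite{Nicotri}), a warp factor with $f'<1$, or a bulk mass that falls below the BF bound. It may also be a boundary mass term or a mixing with the metric, as in \cite{PPS}. Our bound concerns zero-width masses, whereas the $f_0(500)$ is very broad, so it does not constrain a state generated by $\pi\pi$ rescattering. We have not attempted a new fit of the excited states.

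\end{document}
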